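\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}

\title[The sharp modulus for nonlocal Calderon-Zygmund estimates]{Calderon-Zygmund estimates for nonlocal PDE: the sharp modulus of continuity of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

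\begin{document}

\begin{abstract}
We consider weak solutions of
\[
P.V.\int_{\R^n}K(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy=f,
\]
where $K$ is bounded, symmetric and positive on the diagonal, and ask when $f\in H^{t-2s,p}_{loc}$ implies $u\in H^{t,p}_{loc}$. Put $\mu=\min\{2s,1\}$. Mengesha, Schikorra and Yeepo proved this implication for H\"older continuous $K$, $p\ge2$ and $s\le t<\mu$.

We prove it for all $1<p<\infty$ and $2s-\mu<t<\mu$, assuming only that on small balls $K$ is close in mean to elliptic translation invariant kernels. For $\mu\le t<\mu+1$ we give a necessary and sufficient condition on the modulus of continuity $\omega$ of $K$. For $C^\alpha$ kernels the exact range is $t<\mu+\alpha$. At $t=\mu$ continuity is not enough. There the exact condition is $\int_0^1\omega^2\,dr/r<\infty$ if $s>\frac12$, it is $\int_0^1\omega^2\log(e/r)\,dr/r<\infty$ if $s=\frac12$, and it is strictly weaker than the square-Dini condition if $s<\frac12$.
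\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction and statement of main results}

Let $\Omega\subseteq\R^n$ be open, $n\ge1$, and $s\in(0,1)$. The subject of this article is the interior regularity of solutions to
\begin{equation}\label{eq:main}
\cL_Ku(x):=P.V.\int_{\R^n}K(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy=f(x)\quad\text{in }\Omega .
\end{equation}
By a \emph{kernel} we mean a bounded, measurable, symmetric function $K:\R^n\times\R^n\to\R$. Two exponents appear throughout:
\[
\mu:=\min\{2s,1\},\qquad \nu:=\max\{0,2s-1\}=2s-\mu .
\]
They satisfy $\nu<s<\mu$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. For $0<\lambda\le\Lambda$ let $\cK_\Omega(\omega,\lambda,\Lambda)$ be the class of kernels with $|K|\le\Lambda$ and
\[
K(x,x)\ge\lambda,\qquad |K(x,y)-K(x',y)|\le\Lambda\,\omega(|x-x'|)\qquad\text{for }x,x'\in\Omega,\ y\in\R^n .
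\]
We write $H^{t,p}=F^t_{p,2}$ for the Bessel potential spaces and $F^t_{p,q}$ for the Triebel-Lizorkin spaces. For noninteger $t>0$ one has $F^t_{p,p}=W^{t,p}$. On open subsets we use the restriction norms. Finally $\|u\|_{L^1_{2s}}:=\int_{\R^n}|u(y)|(1+|y|)^{-n-2s}\,dy$.

\begin{definition}
Let $f$ be a distribution in $\Omega$. A function $u\in W^{s,2}_{loc}(\Omega)\cap L^1_{2s}$ is a weak solution of \eqref{eq:main} if for all $\varphi\in C_c^\infty(\Omega)$
\[
\langle\cL_Ku,\varphi\rangle:=\frac12\int_{\R^n}\int_{\R^n}K(x,y)\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy=\langle f,\varphi\rangle .
\]
\end{definition}

Our starting point is the main theorem of Mengesha, Schikorra and Yeepo \cite{MSY}. It says that for H\"older continuous $K$,
\begin{equation}\label{eq:CZ}
f\in H^{t-2s,p}_{loc}(\Omega)\quad\Longrightarrow\quad u\in H^{t,p}_{loc}(\Omega)
\end{equation}
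whenever $s\le t<\mu$ and $2\le p<\infty$. In \cite{MSY} the datum is written as $(-\Delta)^{\frac{2s-t}2}f_1+f_2$, and the integration is over $\Omega\times\Omega$. The latter is covered here by multiplying $K$ with $\mathbf 1_{\Omega\times\Omega}$, which preserves $\cK_\Omega(\omega,\lambda,\Lambda)$.

We determine exactly which moduli allow $t$ to reach or pass $\mu$. Let $\mu\le t<\mu+1$, and put $\beta:=t-\mu$ and $L(r):=\log(e/r)$. We say that $\omega$ is \emph{$t$-admissible} if it satisfies whichever of the following four conditions applies to $(s,t)$:
\begin{align}
&\int_0^1\Big(\frac{\omega(r)}{r^{\beta}}\Big)^2\frac{dr}r<\infty&&\text{if $s>\tfrac12$, or if $s<\tfrac12$ and $t>2s$;}\tag{D1}\label{D1}\\
&\int_0^1\Big(\frac{\omega(r)L(r)}{r^{\beta}}\Big)^2\frac{dr}r<\infty&&\text{if $s=\tfrac12$ and $t>1$;}\tag{D2}\label{D2}\\
&\int_0^1\omega(r)^2L(r)\frac{dr}r<\infty&&\text{if $s=\tfrac12$ and $t=1$;}\tag{D3}\label{D3}
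\end{align}
and, if $s<\frac12$ and $t=2s$,
\begin{equation}\tag{D4}\label{D4}
\sup_{0<r_1<r_2\le1}\Big(\int_{r_1}^{r_2}\omega(r)^2\frac{dr}r-\eps\log\frac{L(r_1)}{L(r_2)}\Big)<\infty\qquad\text{for every }\eps>0 .
\end{equation}
Condition \eqref{D4} holds if $\int_0^1\omega^2\,dr/r<\infty$, and it also holds if $\omega=o(L^{-1/2})$ as $r\to0$.

\begin{theorem}\label{th:main}
Let $s\in(0,1)$, $\mu\le t<\mu+1$, and let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] Suppose $\omega$ is $t$-admissible, $K\in\cK_\Omega(\omega,\lambda,\Lambda)$ and $1<p<\infty$. Then \eqref{eq:CZ} holds for every weak solution of \eqref{eq:main}. For open sets $\Omega'\Subset\Omega''\Subset\Omega$,
\begin{equation}\label{eq:est}
\|u\|_{H^{t,p}(\Omega')}\le C\big(\|f\|_{H^{t-2s,p}(\Omega'')}+\|u\|_{W^{s,2}(\Omega'')}+\|u\|_{L^1_{2s}}\big),
\end{equation}
with $C=C(n,s,t,p,\lambda,\Lambda,\omega,\Omega',\Omega'')$.
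\item[(b)] Suppose $\omega$ is not $t$-admissible. Then for some $\Lambda$ there are a kernel $K\in\cK_{\R^n}(\omega,\frac12,\Lambda)$ with $\frac12\le K\le\frac32$ and a weak solution of $\cL_Ku=f$ in $\R^n$ such that $u\notin H^{t,p}_{loc}(\R^n)$ for every $p\in(1,\infty)$. The function $f$ is continuous if $t=2s<1$, and smooth in all other cases.
\end{enumerate}
\end{theorem}

In (b) we always have $f\in H^{t-2s,p}_{loc}$, and a translation moves the singularity into any given open set. So \eqref{eq:CZ} holds for all kernels of modulus $\omega$ \emph{if and only if} $\omega$ is $t$-admissible.

Below the order $\mu$ no continuity is needed. Call a kernel with $|K|\le\Lambda$ \emph{$(\delta,R)$-flat in $\Omega$} if for each ball $B\subset\Omega$ of radius at most $R$ there is an even measurable function $a:\R^n\to[\lambda,\Lambda]$ with
\[
\frac1{|B|^2}\int_B\int_B|K(x,y)-a(x-y)|\,dx\,dy\le\delta .
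\]
Examples are the elliptic translation invariant kernels, and the kernels with small mean oscillation on the sets $B\times B$ whose averages over these sets are at least $\lambda$.

\begin{theorem}\label{th:flat}
Let $s\in(0,1)$, $\nu<t<\mu$ and $1<p,q<\infty$. There is $\delta=\delta(n,s,t,p,q,\lambda,\Lambda)>0$ with the following property. If $K$ is $(\delta,R)$-flat in $\Omega$ for some $R>0$, and $u$ is a weak solution of \eqref{eq:main} with $f\in F^{t-2s}_{p,q,loc}(\Omega)$, then $u\in F^t_{p,q,loc}(\Omega)$. Estimate \eqref{eq:est} holds with $F^t_{p,q}$ and $F^{t-2s}_{p,q}$ in place of $H^{t,p}$ and $H^{t-2s,p}$, with a constant that depends on $q$ and $R$ instead of $\omega$.
\end{theorem}

Two special cases of these theorems are proved in Section~\ref{s:cor}.

\begin{corollary}\label{co:holder}
Let $\alpha\in(0,1)$, $1<p<\infty$ and $t>\nu$. Then \eqref{eq:CZ} holds for all kernels in the classes $\cK_\Omega(r^\alpha,\lambda,\Lambda)$ if and only if $t<\min\{2s,1\}+\alpha$. In particular, $f\in L^p_{loc}$ implies $u\in H^{2s,p}_{loc}$ for all these kernels if and only if $\alpha>2s-1$.
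\end{corollary}

\begin{corollary}\label{co:log}
Let $\omega=L^{-\theta}$ near $0$, with $\theta>0$, and let $1<p<\infty$. Then \eqref{eq:CZ} with $t=\mu$ holds for all kernels in the classes $\cK_\Omega(\omega,\lambda,\Lambda)$ if and only if $\theta>\frac12$ when $s\ne\frac12$, and if and only if $\theta>1$ when $s=\frac12$. Hence Theorem~\ref{th:flat} is false at $t=\mu$, even for uniformly continuous kernels.
\end{corollary}

For $s\ge\frac12$ it follows that a continuous, uniformly elliptic kernel and a smooth datum need not give $\nabla u\in L^p_{loc}$ for any $p>1$. Second order equations with continuous coefficients behave differently.

We now compare with earlier work, beginning with $t<\mu$. For measurable kernels there is a small self-improvement \cite{KMS}, whose limits are shown by the nonlocal Meyers example in \cite{BDKL}. Nowak \cite{N1,N2} extended the differentiability gain of \cite{MSY} to VMO, small BMO and translation invariant kernels, in the spaces $W^{t,p}$ with $p>2$ and $s\le t<\mu$. Nonlinear versions are due to Diening and Nowak \cite{DN} and Byun and Kim \cite{BK}. Li, Wang and Zhou \cite{LWZ} obtained $H^{s,p}$ estimates, $p>2$, for small BMO kernels. Theorem~\ref{th:flat} gives the Bessel potential estimate of \cite{MSY} at every order $\nu<t<\mu$ and for every $1<p<\infty$, together with its $W^{t,p}$ counterpart. It requires positivity only in the mean near the diagonal, which answers a question raised in \cite{N2}.

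For $t\ge\mu$, the results known to us for \eqref{eq:main} assume H\"older continuity. Cozzi \cite{Coz} proved $W^{2s-\eps,2}$ regularity for $C^s$ kernels. Schauder estimates are due to Fall \cite{Fal} and to Fern\'andez-Real and Ros-Oton \cite{FR}. Gradient estimates in Sobolev spaces were obtained by Fall, Mengesha, Schikorra and Yeepo \cite{FMSY} and by Kuusi, Nowak and Sire \cite{KNS}. The latter treat $s>\frac12$, measure data, and kernels that are $C^\alpha$ only under the translations $(x+h,y+h)$. They reach differentiability $1+\gamma$ for $\gamma<\min\{\alpha,2s-1\}$. These results overlap with the positive part of Corollary~\ref{co:holder}. Gradient regularity in Sobolev spaces for $s\le\frac12$ is listed as a question in \cite{KNS}, and Theorem~\ref{th:main} settles it for the classes $\cK_\Omega$.

The work closest to Theorem~\ref{th:main} concerns operators in nondivergence form. Dong, Jung and Kim \cite{DJK} proved that for those operators the square-Dini condition is necessary and sufficient for the $H^{2s,p}$ theory. Their necessity proof adapts an example of C.~Liu. The Dini case was treated by Ryu \cite{Ryu}. For $s<\frac12$, uniformly elliptic operators $\cL_K$ belong to the class of \cite{DJK}, so square-Dini moduli at $t=2s$ are essentially covered there. Theorem~\ref{th:main} shows that the symmetry of $K$ changes the answer. For instance, $\omega=(L\log L)^{-1/2}$ satisfies \eqref{D4} and is not square-Dini. For $s\ge\frac12$ the operator $\cL_K$ is in general not of the form studied in \cite{DJK}. We do not consider the orders $t\le\nu$ or $t\ge\mu+1$.

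Let us describe the proofs. As in \cite{MSY}, we compare $\cL_K$ with an operator frozen at the diagonal. We carry out the comparison on Littlewood-Paley pieces. For $\nu<t<\mu$ the interactions between distant frequencies decay geometrically, and this leads to Theorem~\ref{th:flat}. For $t\ge\mu$ the transfer from low to high frequencies is no longer summable for free, but only the high frequencies of $K$ take part in it. Splitting a coefficient in this way is the paraproduct idea of Bony \cite{Bon}, and it is applied to nonlocal operators in \cite{DJK}. To reach \eqref{D3} and \eqref{D4} we group the frequencies into doubly exponential blocks, and for \eqref{D4} we also pass to a weighted norm. The counterexamples use the classical tools of lacunary series and Riesz products \cite{Zyg}.

The paper is arranged as follows. Section~\ref{s:prelim} collects preliminaries. Section~\ref{s:pert} contains the perturbation estimate for $t\ge\mu$, and Section~\ref{s:flat} the theory for flat kernels on $\R^n$. Section~\ref{s:local} reduces the local equation to a global one. The positive results are proved in Section~\ref{s:proof}, the counterexamples in Section~\ref{s:counter}, and the corollaries in Section~\ref{s:cor}.

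\section{Preliminaries and notation}\label{s:prelim}

We write $A\aleq B$ if $A\le CB$ for a constant $C$ depending only on the fixed parameters. The Hardy-Littlewood maximal operator is $\cM$, and $\cM^i$ is its $i$-th iterate.

Put $\omega_k:=\omega(2^{-k})$. Concavity gives $\omega_{k-1}\le2\omega_k$ and
\begin{equation}\label{eq:concave}
\omega(\rho)\min\{1,r/\rho\}\le\omega(r)\le\omega(\rho)(1+r/\rho)\qquad\text{for }r,\rho>0 .
\end{equation}
Let $[k]:=1+|k|$ if $s=\frac12$, and $[k]:=1$ otherwise. Put also $\gamma_m:=2^{m/2}\omega_{2^m}$. By monotonicity of $\omega$, the four conditions take the following discrete forms:
\begin{align}
\text{\eqref{D1}, \eqref{D2}}:&\quad\sum_{k\ge0}\big(2^{k\beta}[k]\,\omega_k\big)^2<\infty;\label{eq:d12}\\
\text{\eqref{D3}}:&\quad\sum_{m\ge0}\big(2^m\omega_{2^m}\big)^2<\infty;\label{eq:d3}\\
\text{\eqref{D4}}:&\quad\sup_{0\le m'\le m''}\Big(\sum_{m=m'}^{m''}\gamma_m^2-\eps(m''-m')\Big)<\infty\quad\text{for all }\eps>0 .\label{eq:d4}
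\end{align}
For the last one, note that the integral of $\omega^2\,dr/r$ over $(2^{-2^{m+1}},2^{-2^m})$ lies between constant multiples of $\gamma_{m+1}^2$ and of $\gamma_m^2$.

Fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$ for $k\ge0$, and let $S_k=0$ for $k<0$. Put
\[
\Delta_k:=S_k-S_{k-1},\qquad\tilde\Delta_k:=S_{k+1}-S_{k-2},\qquad v_k:=\Delta_kv .
\]
Then $\tilde\Delta_k\Delta_k=\Delta_k$, $|S_kv|\aleq\cM v$, and $\|v\|_{F^t_{p,q}}=\|(2^{kt}v_k)_k\|_{L^p(\ell^q)}$.

We use the following standard facts, with all integrability exponents in $(1,\infty)$; see \cite{Gra,RS}. The operator $\cM$ is bounded on $L^p(\ell^q)$ (Fefferman-Stein). We have $F^t_{p,q}\subset F^{t_1}_{p_1,q_1}$ if $p\le p_1$ and $t-\frac np>t_1-\frac n{p_1}$. Moreover,
\begin{align}
\Big\|\sum_k\Delta_kg_k\Big\|_{F^t_{p,q}}&\aleq\|(2^{kt}\Delta_kg_k)_k\|_{L^p(\ell^q)},\label{eq:synth}\\
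\|(\Delta_kY_i)_{i,k}\|_{L^p(\ell^2)}&\aleq\|(Y_i)_i\|_{L^p(\ell^2)},\label{eq:vecLP}\\
\|vg\|_{H^{\sigma,p}}&\aleq\|v\|_{H^{\sigma,p_1}}\|g\|_{H^{\sigma,p_2}}&&\big(\sigma\ge0,\ \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}\big),\label{eq:leibniz}\\
\|v(\cdot+h)-v\|_{H^{\sigma,p}}&\aleq\min\{1,|h|\}^\tau\|v\|_{H^{\sigma+\tau,p}}&&(0\le\tau\le1).\label{eq:diff}
\end{align}
We also use the inequality $|v(y)-v(z)|\aleq|y-z|(\cM\nabla v(y)+\cM\nabla v(z))$ for $v\in C^1$; see \cite{Haj}. For any kernel $H$, the map $\cL_H:H^{s,2}\to H^{-s,2}$ has norm $\aleq\|H\|_\infty$.

Let $\Phi(x):=(1+|x|)^{-n-2s}$ and $\Phi_k:=2^{kn}\Phi(2^k\cdot)$. Call $\psi$ a \emph{bump} if $|\psi|+|\nabla\psi|\aleq\Phi$, and write $\psi_{k,x}(y):=2^{kn}\psi(2^k(x-y))$. Then
\begin{equation}\label{eq:bump}
|\psi_{k,x}(y)-\psi_{k,x}(z)|\aleq\min\{1,2^k|y-z|\}\big(\Phi_k(x-y)+\Phi_k(x-z)\big).
\end{equation}
Applying this to the convolution kernel of $\tilde\Delta_j$ gives
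\begin{equation}\label{eq:vj}
|v_j(y)-v_j(z)|\aleq\min\{1,2^j|y-z|\}\big(V_j(y)+V_j(z)\big),\qquad V_j:=\Phi_j*|v_j|\aleq\cM v_j .
\end{equation}

\begin{lemma}\label{la:basic}
Let $j,k\ge0$ and let $\psi$ be a bump. Suppose that
\[
|v(y)-v(z)|\le\min\{1,2^j|y-z|\}(V(y)+V(z)).
\]
If $E$ is a union of intervals $[2^i,2^{i+1})$, then
\begin{multline*}
\iint_{|y-z|\in E}\frac{|v(y)-v(z)|\,|\psi_{k,x}(y)-\psi_{k,x}(z)|}{|y-z|^{n+2s}}\,dy\,dz\\
\aleq\cM^2V(x)\int_E\min\{1,2^jr\}\min\{1,2^kr\}\frac{dr}{r^{1+2s}} .
\end{multline*}
If the integration is further restricted to $|y-x|,|z-x|\ge A2^{-k}$, where $A\ge1$, the right side may be multiplied by $A^{-2s}$.
\end{lemma}

\begin{proof}
Let $I$ be the integral on the right, and let $W(r):=\min\{1,2^jr\}\min\{1,2^kr\}r^{-n-2s}\mathbf 1_E(r)$. On each dyadic interval $W$ is comparable to a constant. Hence
\[
\int W(|y-z|)(V(y)+V(z))\,dz\aleq I\,\cM V(y)\quad\text{for a.e. }y .
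\]
By \eqref{eq:bump} and symmetry in $y$ and $z$, the left side is $\aleq I\,\Phi_k*\cM V(x)\aleq I\,\cM^2V(x)$. In the restricted case $\Phi$ may be replaced by $\Phi\mathbf 1_{\{|\cdot|\ge A\}}$, whose least radially nonincreasing majorant has integral $\aleq A^{-2s}$.
\end{proof}

Splitting the integral at $2^{-j}$ and $2^{-k}$ gives
\begin{equation}\label{eq:Theta}
\int_0^\infty\min\{1,2^jr\}\min\{1,2^kr\}\frac{dr}{r^{1+2s}}\aleq2^{2sk}\Theta(j-k),\qquad
\Theta(i):=\begin{cases}[i]\,2^{\nu i},&i\ge0,\\ [i]\,2^{\mu i},&i<0.\end{cases}
\end{equation}
So for every kernel $H$ and every bump $\psi$,
\begin{equation}\label{eq:basic}
|\langle\cL_Hv_j,\psi_{k,x}\rangle|\aleq\|H\|_\infty\,2^{2sk}\,\Theta(j-k)\,\cM^3v_j(x).
\end{equation}
In particular this bounds $|\Delta_k\cL_Hv_j(x)|$. The series $\sum_{i\ge0}\Theta(i)2^{-ti}$ converges for $t>\nu$, and $\sum_{i<0}\Theta(i)2^{-ti}$ converges for $t<\mu$.

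\begin{lemma}\label{la:mult}
Let $\sigma=0$, or let $\sigma>0$ and $\sum_k(2^{k\sigma}\omega_k)^2<\infty$. If $|b|\le1$ and $|b(x)-b(x')|\le\omega(|x-x'|)$ on $\R^n$, then $\|bv\|_{H^{\sigma,p}}\aleq\|v\|_{H^{\sigma,p}}$.
\end{lemma}

\begin{proof}
Let $\sigma>0$. We have $\Delta_k(bS_{k-4}v)=\Delta_k((b-S_{k-4}b)S_{k-4}v)$, and $\|b-S_{k-4}b\|_\infty\aleq\omega_k$ by \eqref{eq:concave}. Thus $|\Delta_k(bv)|\aleq\omega_k\cM^2v+\sum_{j\ge k-3}\cM v_j$. Multiply by $2^{k\sigma}$ and take the $L^p(\ell^2)$ norm.
\end{proof}

\section{A perturbation estimate}\label{s:pert}

Fix $p\in(1,\infty)$. A \emph{weight} is a sequence $w=(w_k)_{k\ge0}$ with $0<\inf_kw_k$ and $\sup_kw_k\le1$. The expression
\[
\|v\|_{t,w}:=\|(w_k2^{kt}v_k)_k\|_{L^p(\ell^2)}
\]
is an equivalent norm on $H^{t,p}$.

\begin{proposition}\label{pr:pert}
Let $\mu\le t<\mu+1$, let $\omega$ be $t$-admissible, and let $\eps>0$. There are $\delta>0$ and a weight $w$ such that
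\[
\|\cL_Gv\|_{t-2s,w}\le\eps\|v\|_{t,w}\qquad\text{for all }v\in H^{s,2}\cap H^{t,p},
\]
whenever $G$ is a kernel with $\|G\|_\infty\le\delta$ and $|G(x,y)-G(x',y)|\le\omega(|x-x'|)$ for all $x,x',y\in\R^n$.
\end{proposition}

\begin{proof}
Assume $\delta\le\omega_4$ and put $\eps_k:=\min\{\omega_k,\delta\}$. Implicit constants will not depend on $\delta$ or $w$. Write $\cL_Gv=\cR v+\cT v$, where
\[
\cR v:=\sum_k\sum_{j\ge k-3}\Delta_k\cL_Gv_j,\qquad\cT v:=\sum_{k\ge4}\Delta_k\cL_GS_{k-4}v .
\]
Since $t>\nu$, \eqref{eq:basic} and \eqref{eq:synth} give
\begin{equation}\label{eq:R}
\|\cR v\|_{H^{t-2s,p}}\aleq\delta\|v\|_{H^{t,p}} .
\end{equation}

To treat $\cT$ we remove the low frequencies of $G$. For $N\ge4$ let $\sigma_N$ be the convolution kernel of $S_{N-4}$, and set
\[
G^N(x,y):=G(x,y)-\int_{\R^n}\sigma_N(z)\,G(x-z,y-z)\,dz .
\]
For $N<4$ set $G^N:=G$. Each $G^N$ is symmetric, and $\|G^N\|_\infty\aleq\eps_N$ by \eqref{eq:concave}. For fixed $h$, the function $x\mapsto(G-G^N)(x,x+h)$ has spectrum in $\{|\xi|\le2^{N-3}\}$. Write the bilinear form in the variables $x$ and $h=y-x$, and integrate in $x$ first. This shows that, for $k\ge4$,
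\begin{equation}\label{eq:spec}
\Delta_k\cL_Gg=\Delta_k\cL_{G^N}g\qquad\text{if $N\le k$ and $g\in L^2$ has spectrum in }\{|\xi|\le2^{k-3}\}.
\end{equation}
In the first three cases below we take $w\equiv1$.

\smallskip
\underline{Case 1: $t>\mu$.} By \eqref{eq:spec} with $N=k$ and by \eqref{eq:basic},
\[
2^{k(t-2s)}|\Delta_k\cL_GS_{k-4}v|\aleq\eps_k2^{k\beta}[k]\sum_j2^{j\mu}\cM^3v_j .
\]
The last sum has $L^p$ norm $\aleq\|v\|_{H^{t,p}}$, because $t>\mu$. Hence
\[
\|\cT v\|_{H^{t-2s,p}}\aleq\Big(\sum_k(2^{k\beta}[k]\eps_k)^2\Big)^{1/2}\|v\|_{H^{t,p}} .
\]
By \eqref{eq:d12} and dominated convergence, the sum tends to $0$ as $\delta\to0$.

\smallskip
\underline{Case 2: $t=1$ and $s>\frac12$.} Put $V:=\cM^2\nabla v+\cM v$, so that $\|V\|_{L^p}\aleq\|v\|_{H^{1,p}}$. Uniformly in $l$,
\begin{equation}\label{eq:Sl}
|S_lv(y)-S_lv(z)|\aleq\min\{1,|y-z|\}(V(y)+V(z)).
\end{equation}
Apply \eqref{eq:spec} with $N=k$, and Lemma~\ref{la:basic} with $j=0$. This gives
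\[
2^{k(1-2s)}|\Delta_k\cL_GS_{k-4}v|\aleq\eps_k\cM^2V .
\]
So $\cT$ has norm $\aleq(\sum_k\eps_k^2)^{1/2}$, which tends to $0$ with $\delta$ by \eqref{eq:d12}.

\smallskip
\underline{Case 3: $t=1$ and $s=\frac12$.} For $N=2^m$ with $m\ge2$, \eqref{eq:spec} gives
\[
\sum_{k=N}^{2N-1}\Delta_k\cL_GS_{k-4}v=Y_m-\sum_{k=N}^{2N-1}\sum_{j=k-3}^{2N}\Delta_k\cL_{G^N}v_j,
\]
where $Y_m:=(S_{2N-1}-S_{N-1})\cL_{G^N}S_{2N}v$. The double sums, added over $m$, obey the bound \eqref{eq:R} with the same proof. By \eqref{eq:Sl} and Lemma~\ref{la:basic} with $j=0$, we have $|Y_m|\aleq2^m\eps_{2^m}\cM^2V$. For each $k$, at most two of the functions $\Delta_kY_m$ are nonzero. So \eqref{eq:vecLP} yields
\[
\Big\|\sum_mY_m\Big\|_{L^p}\aleq\|(Y_m)_m\|_{L^p(\ell^2)}\aleq\Big(\sum_m(2^m\eps_{2^m})^2\Big)^{1/2}\|v\|_{H^{1,p}} .
\]
The sum tends to $0$ with $\delta$ by \eqref{eq:d3}.

\smallskip
\underline{Case 4: $t=2s<1$.} Here the integral defining $\cL_Hv_j$ converges absolutely for every kernel $H$. By \eqref{eq:vj},
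\begin{equation}\label{eq:ptw}
|\cL_Hv_j|\aleq\|H\|_\infty2^{2sj}\cM^2v_j .
\end{equation}
Let $I_0,I_1,\dots$ be any partition of $\{0,1,2,\dots\}$ into consecutive finite intervals $I_i=[N_i,N_i']$, and let $\ell_i$ be the cardinality of $I_i$. Put
\[
Y_i:=\sum_{k=N_i-1}^{N_i'+1}\Delta_k\cL_GS_{k-4}v,\qquad X_i:=\Big(\sum_{j\in I_i}\big(2^{2sj}\cM^3v_j\big)^2\Big)^{1/2}.
\]
Then $\Delta_k\cT v=\Delta_kY_i$ for $k\in I_i$. By \eqref{eq:spec},
\[
Y_i=\sum_{j\le N_i'-3}\big(S_{N_i'+1}-S_{\max\{N_i-2,\,j+3\}}\big)\cL_{G^{N_i-1}}v_j .
\]
So \eqref{eq:ptw} and the Cauchy-Schwarz inequality give, with a constant independent of the partition,
\begin{equation}\label{eq:Y}
|Y_i|\aleq\eps_{N_i}\sum_{i'\le i}\ell_{i'}^{1/2}X_{i'} .
\end{equation}

We now choose the partition. Let $\eps'>0$. By \eqref{eq:d4} the sequence $\gamma_m$ is bounded. Pick a power $Q$ of $2$ with $\sup_m\gamma_m\le\eps'Q^{1/2}$, and call $m$ \emph{bad} if $\gamma_m>\eps'$. Take $I_0=[0,Q)$. For $2^m\ge Q$, use $[2^m,2^{m+1})$ as one interval if $m$ is not bad, and split it into $Q$ equal intervals if $m$ is bad. If $\delta\le\eps'Q^{-1/2}$, then
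\begin{equation}\label{eq:small}
\eps_{N_i}\ell_i^{1/2}\le\eps'\quad\text{for all }i .
\end{equation}
By \eqref{eq:d4}, the number of bad $m$ in $[m',m'']$ is at most $C+(m''-m')/Q$. Suppose that $1\le i'\le i$, $I_{i'}\subset[2^{m'},2^{m'+1})$ and $I_i\subset[2^{m''},2^{m''+1})$. Then
\[
i-i'\le2(m''-m')+C',\qquad\ell_i/\ell_{i'}\ge2^{m''-m'}/Q .
\]
Hence there is $c>0$, depending on $\eps'$ and $\omega$, with $\ell_i/\ell_{i'}\ge c\,2^{(i-i')/2}$ for all $0\le i'\le i$. The numbers
\[
W_i:=\min_{i'\le i}2^{-(i-i')/4}(\ell_i/\ell_{i'})^{1/2}
\]
therefore lie in $[c^{1/2},1]$. By construction $W_i\ell_i^{-1/2}\le2^{-(i-i')/4}W_{i'}\ell_{i'}^{-1/2}$ for $i'\le i$. Together with \eqref{eq:Y} and \eqref{eq:small} this gives
\[
W_i|Y_i|\aleq\eps'\sum_{i'\le i}2^{-(i-i')/4}W_{i'}X_{i'} .
\]
Put $w_k:=W_i$ for $k\in I_i$. By \eqref{eq:vecLP}, Young's inequality for sequences and the Fefferman-Stein inequality,
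\[
\|\cT v\|_{0,w}\aleq\|(W_iY_i)_i\|_{L^p(\ell^2)}\aleq\eps'\|(W_iX_i)_i\|_{L^p(\ell^2)}\aleq\eps'\|v\|_{2s,w} .
\]
By \eqref{eq:R} we also have $\|\cR v\|_{0,w}\aleq\delta c^{-1/2}\|v\|_{2s,w}$. Choose first $\eps'$ and then $\delta$ small.
\end{proof}

\section{Calderon-Zygmund theory for flat kernels on \texorpdfstring{$\R^n$}{Rn}}\label{s:flat}

For an even measurable $a:\R^n\to[\lambda,\Lambda]$, let $\cL_a$ be the operator with kernel $a(x-y)$. Its symbol is
\[
m_a(\xi)=\int_{\R^n}a(h)(1-\cos(h\cdot\xi))|h|^{-n-2s}\,dh .
\]
Define $\phi$ by $\hat\phi(\xi)=\chi(\xi)-\chi(2\xi)$. The next lemma provides the test functions that we need.

\begin{lemma}\label{la:test}
The function $\psi$ with $\hat\psi=\hat\phi/m_a$ is a bump, with a constant depending only on $n,s,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
Write $m_a=m_0+m_1$, where $m_0$ is the integral over $|h|\le1$. On the support of $\hat\phi$ we have $m_0\ge2c>0$, and each derivative of $m_0$ is bounded there uniformly in $a$. So the function $\phi^\tau$ with Fourier transform $e^{-\tau m_0}\hat\phi$ satisfies
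\[
|\phi^\tau(x)|+|\nabla\phi^\tau(x)|\aleq e^{-c\tau}(1+|x|)^{-n-2}\quad\text{for }\tau>0 .
\]
Let $\varrho(h):=a(h)|h|^{-n-2s}\mathbf 1_{\{|h|>1\}}$ and $b:=\int\varrho\approx1$. Then $e^{-\tau m_1}$ is the Fourier transform of the probability measure
\[
P_\tau=e^{-\tau b}\sum_{i\ge0}\frac{\tau^i}{i!}\varrho^{*i}.
\]
If $i$ vectors have sum $x$, one of them has length at least $|x|/i$. Hence $\varrho^{*i}(x)\aleq i^{n+3}b^{i-1}|x|^{-n-2s}$ for $i\ge1$. Away from the origin, $P_\tau$ therefore has density $\aleq(1+\tau)^{n+3}|x|^{-n-2s}$. Splitting the convolution at $|y|=|x|/2$, we obtain
\[
|\phi^\tau*P_\tau|+|\nabla\phi^\tau*P_\tau|\aleq(1+\tau)^{n+3}e^{-c\tau}\Phi .
\]
Finally $\psi=\int_0^\infty\phi^\tau*P_\tau\,d\tau$.
\end{proof}

\begin{proposition}\label{pr:flat}
Let $\nu<t<\mu$ and $1<p,q<\infty$. There is $\delta=\delta(n,s,t,p,q,\lambda,\Lambda)>0$ such that the following holds. If $K$ is $(\delta,R)$-flat in $\R^n$, $v\in H^{s,2}\cap L^p$ and $g:=\cL_Kv\in F^{t-2s}_{p,q}$, then $v\in F^t_{p,q}$ and
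\[
\|v\|_{F^t_{p,q}}\le C(R)\big(\|g\|_{F^{t-2s}_{p,q}}+\|v\|_{L^p}\big).
\]
\end{proposition}

\begin{proof}
Let $J$ be a large integer and $A$ a large power of $2$. Pick $k_0\ge1$ with $2A2^{-k_0}\le R$. Fix $k\ge k_0$ and $x\in\R^n$. Let $a$ be the function that flatness provides for the ball $B:=B(x,2A2^{-k})$, and put $H(y,z):=K(y,z)-a(y-z)$. Let $\psi$ be the bump that Lemma~\ref{la:test} associates with $a(2^{-k}\cdot)$. By scaling, $\langle\cL_av,\psi_{k,x}\rangle=2^{2sk}v_k(x)$. Hence
\begin{equation}\label{eq:rep}
2^{2sk}v_k(x)=\langle g,\psi_{k,x}\rangle-\sum_j\langle\cL_Hv_j,\psi_{k,x}\rangle .
\end{equation}
The first term on the right equals $\langle\tilde\Delta_kg,\psi_{k,x}\rangle$, so it is $\aleq\cM\tilde\Delta_kg(x)$. For $|j-k|>J$ we use \eqref{eq:basic}. For $|j-k|\le J$ we divide the domain of integration in $\langle\cL_Hv_j,\psi_{k,x}\rangle$ into three parts.

\begin{itemize}
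\item Suppose $|y-z|<A^{-1}2^{-k}$ or $|y-z|\ge A2^{-k}$. By Lemma~\ref{la:basic}, this part is at most $C(J)(A^{2s-2}+A^{-2s})2^{2sk}\cM^3v_j(x)$.
\item Suppose $A^{-1}2^{-k}\le|y-z|<A2^{-k}$ and $(y,z)\notin B\times B$. Then $|y-x|,|z-x|\ge A2^{-k}$. By Lemma~\ref{la:basic}, this part is at most $C(J)A^{-2s}2^{2sk}\cM^3v_j(x)$.
\item In the remaining part $y,z\in B$ and $|y-z|\ge A^{-1}2^{-k}$. Since $V_j(y)\le(1+2^j|x-y|)^{n+2s}V_j(x)$, the integrand is at most $C(A,J)2^{k(2n+2s)}V_j(x)|H(y,z)|$. By flatness, this part is at most $C(A,J)\,\delta\,2^{2sk}\cM^3v_j(x)$.
\end{itemize}

Put $U_k:=|v_k|$. We have shown the pointwise inequality
\[
U_k\le F_k+(TU)_k,\qquad(TU)_k:=\sum_j\Theta'(j-k)\cM^3U_j .
\]
Here $F_k:=C2^{-2sk}\cM\tilde\Delta_kg$ for $k\ge k_0$, and $F_k:=|v_k|$ for $k<k_0$. The coefficients are
\[
\Theta'(i):=\begin{cases}C\Theta(i),&|i|>J,\\ C(J)(A^{2s-2}+A^{-2s})+C(A,J)\delta,&|i|\le J.\end{cases}
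\]
Both $s$ and $t$ lie in $(\nu,\mu)$. Choosing $J$, $A$ and $\delta$ in this order, we can make $\sum_i\Theta'(i)(2^{-ti}+2^{-si})$ as small as we wish. By the Fefferman-Stein inequality we may thus assume that $T$ has norm at most $\frac12$ with respect to each of
\[
\|U\|_X:=\|(2^{kt}U_k)_k\|_{L^p(\ell^q)},\qquad\|U\|_{X_0}:=\|(2^{ks}U_k)_k\|_{L^2(\ell^2)} .
\]
The operator $T$ is monotone and subadditive, so $U\le\sum_{i<N}T^iF+T^NU$ for every $N$. Since $v\in H^{s,2}$, we have $\|T^NU\|_{X_0}\to0$. Therefore $U\le\sum_{i\ge0}T^iF$ almost everywhere, and $\|U\|_X\le2\|F\|_X$. This is the claim.
\end{proof}

\section{From the local to a global equation}\label{s:local}

\begin{lemma}\label{la:local}
Let $u$ be a weak solution of \eqref{eq:main}, and let $B\Subset\Omega$ be a ball. Take $\eta\in C_c^\infty(B)$, and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Let $\tilde K$ be a kernel equal to $K$ on $B\times B$, and put $\tilde u:=\zeta u\in H^{s,2}$. Then
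\begin{equation}\label{eq:local}
\cL_{\tilde K}(\eta u)=\eta f+b_1\tilde u+b_2+\tilde u\,\cL_{\tilde K}\eta-\Gamma\tilde u\quad\text{in }\R^n,
\end{equation}
where $\langle\tilde u\,\cL_{\tilde K}\eta,\varphi\rangle:=\langle\cL_{\tilde K}\eta,\tilde u\varphi\rangle$ and
\begin{align*}
b_1(x)&:=\eta(x)\int_{\R^n\setminus B}\frac{\tilde K(x,y)-K(x,y)}{|x-y|^{n+2s}}\,dy,\\
b_2(x)&:=\eta(x)\int_{\R^n\setminus B}\frac{K(x,y)u(y)-\tilde K(x,y)\tilde u(y)}{|x-y|^{n+2s}}\,dy,\\
\Gamma\tilde u(x)&:=\int_{\R^n}\tilde K(x,x+h)\frac{(\eta(x)-\eta(x+h))(\tilde u(x)-\tilde u(x+h))}{|h|^{n+2s}}\,dh .
\end{align*}
\end{lemma}

\begin{proof}
Subtract the bilinear forms of $\cL_{\tilde K}\tilde u$ and $\cL_Ku$, tested with $\eta\varphi$. The integrals over $B\times B$ cancel, and what remains is $\eta\cL_{\tilde K}\tilde u=\eta f+b_1\tilde u+b_2$. Next,
\[
\cL_{\tilde K}(\eta\tilde u)=\eta\cL_{\tilde K}\tilde u+\tilde u\cL_{\tilde K}\eta-\Gamma\tilde u .
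\]
For the truncated kernel $\tilde K\mathbf 1_{\{|x-y|>r\}}$ this is a pointwise identity. Each of its terms converges as $r\to0$ when tested with $\varphi\in C_c^\infty(\R^n)$, because $\tilde u\in H^{s,2}$. Since $\eta\tilde u=\eta u$, the lemma follows.
\end{proof}

The functions $b_1,b_2$ have compact support, and $|b_1|\aleq1$, $|b_2|\aleq\|u\|_{L^1_{2s}}$. Let $\mathcal E$ denote the sum of the last four terms in \eqref{eq:local}. The next lemma says that $\mathcal E$ is of lower order.

\begin{lemma}\label{la:error}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\nu<\sigma<1$, then $\|\mathcal E\|_{H^{-\sigma,p}}\aleq\|\tilde u\|_{H^{\sigma,p}}+\|u\|_{L^1_{2s}}$.
\item[(b)] Let $\mu\le t<\mu+1$, let $\omega$ be $t$-admissible, and put $t':=t-\mu+s$. Assume that $K\in\cK_\Omega(\omega,\lambda,\Lambda)$ and $|\tilde K(x,y)-\tilde K(x',y)|\aleq\omega(|x-x'|)$ on $\R^n$. Then
\[
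\|\mathcal E\|_{H^{t-2s,p}}\aleq\|\tilde u\|_{H^{t',p}}+\|u\|_{L^1_{2s}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The terms $b_1\tilde u$ and $b_2$ lie in $L^p$. By \eqref{eq:diff},
\[
\|\Gamma\tilde u\|_{L^p}\aleq\|\tilde u\|_{H^{\sigma,p}}\int_{\R^n}\min\{1,|h|\}^{1+\sigma}|h|^{-n-2s}\,dh,
\]
and the integral is finite since $1+\sigma>2s$. By H\"older's inequality and \eqref{eq:diff},
\[
\|(\tilde u\varphi)(\cdot+h)-\tilde u\varphi\|_{L^1}\aleq\min\{1,|h|\}^\sigma\|\tilde u\|_{H^{\sigma,p}}\|\varphi\|_{H^{\sigma,p'}} .
\]
The same integral then gives $|\langle\cL_{\tilde K}\eta,\tilde u\varphi\rangle|\aleq\|\tilde u\|_{H^{\sigma,p}}\|\varphi\|_{H^{\sigma,p'}}$.

(b) Put $\sigma:=\max\{t-2s,0\}$. Then $\sigma\le\beta$, so Lemma~\ref{la:mult} applies with this $\sigma$. The functions $b_1$ and $b_2$ have moduli $\aleq\omega$ and $\aleq\|u\|_{L^1_{2s}}\,\omega$, respectively. Hence $b_1\tilde u$ and $b_2$ obey the stated bound in $H^{\sigma,p}\subset H^{t-2s,p}$.

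The function $x\mapsto\tilde K(x,x+h)(\eta(x)-\eta(x+h))$ has size $\aleq\min\{1,|h|\}$ and modulus $\aleq\min\{1,|h|\}\,\omega$. Lemma~\ref{la:mult} and \eqref{eq:diff} with $\tau=s$ give
\[
\|\Gamma\tilde u\|_{H^{\sigma,p}}\aleq\|\tilde u\|_{H^{\sigma+s,p}}\aleq\|\tilde u\|_{H^{t',p}} .
\]

Finally, $|t-2s|\le\max\{\beta,\nu\}<t'$. So $H^{t',p}\subset H^{|t-2s|,p_1}$ for some $p_1\in(p,\infty)$. Define $p_2$ by $\frac1p=\frac1{p_1}+\frac1{p_2}$. Proposition~\ref{pr:pert}, applied with exponent $p_2$ to a small multiple of $\tilde K$, gives $\|\cL_{\tilde K}\eta\|_{H^{t-2s,p_2}}\aleq1$. If $t\ge2s$, the bound for $\tilde u\cL_{\tilde K}\eta$ now follows from \eqref{eq:leibniz}. If $t<2s$, we use \eqref{eq:leibniz} in the form
\[
|\langle\cL_{\tilde K}\eta,\tilde u\varphi\rangle|\aleq\|\tilde u\varphi\|_{H^{2s-t,p_2'}}\aleq\|\tilde u\|_{H^{2s-t,p_1}}\|\varphi\|_{H^{2s-t,p'}} .\qedhere
\]
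\end{proof}

\section{The regularity theory: Proof of Theorems~\ref{th:flat} and \ref{th:main}(a)}\label{s:proof}

Both proofs consist of finitely many steps, and each step comes with a norm estimate. Performing the steps on nested open sets between $\Omega'$ and $\Omega''$, covered by finitely many balls, gives \eqref{eq:est}.

\begin{proof}[Proof of Theorem~\ref{th:flat}]
In Lemma~\ref{la:local} take
\[
\tilde K(x,y):=\zeta(x)\zeta(y)K(x,y)+(1-\zeta(x)\zeta(y))\lambda .
\]
This kernel is $(2\delta,R')$-flat in $\R^n$ if $R'$ is small enough. Indeed, a small ball with center $x_0$ either misses the support of $\zeta$ or lies in $\Omega$. In the second case use $\zeta(x_0)^2a+(1-\zeta(x_0)^2)\lambda$ in place of $a$. The additional error is $\aleq R'\|\nabla\zeta\|_\infty$.

Fix $\sigma$ with $\nu<\sigma<\min\{t,2s-t\}$. Then $\sigma<s$. Suppose that $u\in H^{\sigma,\tilde p}_{loc}(\Omega)$ for some $\tilde p\in(1,p]$. Since $H^{-\sigma,\tilde p}\subset F^{t-2s}_{\tilde p,q}$, Lemma~\ref{la:error}(a) gives $\cL_{\tilde K}(\eta u)\in F^{t-2s}_{\tilde p,q}$. If $\delta$ is small, Proposition~\ref{pr:flat} yields $\eta u\in F^t_{\tilde p,q}$. Thus $u\in F^t_{\tilde p,q,loc}(\Omega)$, and by Sobolev embedding
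\[
u\in H^{\sigma,\hat p}_{loc}(\Omega),\qquad\frac1{\hat p}:=\max\Big\{\frac1p,\ \frac1{\tilde p}-\frac{t-\sigma}{2n}\Big\}.
\]
We can start with $\tilde p=\min\{p,2\}$, and we reach $\tilde p=p$ after finitely many steps. So only finitely many smallness conditions are imposed on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $t':=t-(\mu-s)$. We may assume that $u\in H^{t',p}_{loc}(\Omega)$. If $t'<\mu$, this follows from Theorem~\ref{th:flat}: we have $t'\ge s$, and $K$ is $(\delta,R)$-flat for every $\delta>0$, with $R$ depending on $\delta$, $\Lambda$ and $\omega$. If $t'\ge\mu$, then $\omega_k\aleq2^{-k\beta}$, so $\omega$ is $t'$-admissible, and we argue by induction in steps of size $\mu-s$.

Fix $x_0\in\Omega$ and a small $\rho>0$. Put $B:=B(x_0,\rho)$ and $\kappa:=K(x_0,x_0)\in[\lambda,\Lambda]$. In Lemma~\ref{la:local} take $\zeta\in C_c^\infty(B(x_0,2\rho))$ with $|\nabla\zeta|\aleq1/\rho$, and
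\[
\tilde K:=\kappa+G,\qquad G(x,y):=\zeta(x)\zeta(y)(K(x,y)-\kappa).
\]
By \eqref{eq:concave} there is $C_1$, independent of $\rho$ and $x_0$, such that
\[
\|G\|_\infty\le C_1\omega(\rho),\qquad|G(x,y)-G(x',y)|\le C_1\omega(|x-x'|).
\]
The modulus $C_1\omega$ is again $t$-admissible. Put $v:=\eta u\in H^{s,2}\cap H^{t',p}$. By Lemma~\ref{la:error}(b), $g:=\cL_{\tilde K}v$ belongs to $H^{-s,2}\cap H^{t-2s,p}$.

We have $\cL_\kappa=c\kappa(-\Delta)^s$ with $c=c(n,s)>0$. Let $P:=c\kappa(1-\Delta)^s$. By Mikhlin's theorem, $P-\cL_\kappa$ is bounded on every Bessel potential space. Hence
\begin{equation}\label{eq:neumann}
(1+\cL_GP^{-1})Pv=g+(P-\cL_\kappa)v\in H^{-s,2}\cap H^{t-2s,p}.
\end{equation}
Since $|\Delta_kP^{-1}z|\aleq2^{-2sk}\cM\Delta_kz$, we have $\|P^{-1}z\|_{t,w}\le C_0\|z\|_{t-2s,w}$, with $C_0$ independent of the weight $w$. Apply Proposition~\ref{pr:pert} to $C_1\omega$ with $\eps=1/(2C_0)$. This provides $\delta$ and $w$.

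Now choose $\rho$ so small that $C_1\omega(\rho)\le\delta$ and that $\cL_GP^{-1}$ has norm at most $\frac12$ on $H^{-s,2}$. The Neumann series for \eqref{eq:neumann} then converges to $Pv$ in $H^{-s,2}$. It also converges with respect to $\|\cdot\|_{t-2s,w}$. Thus $Pv\in H^{t-2s,p}$, that is, $\eta u\in H^{t,p}$.
\end{proof}

\section{Counterexamples: Proof of Theorem~\ref{th:main}(b)}\label{s:counter}

\subsection{Reduction to the circle}
It is enough to treat $n=1$. Indeed, given a one-dimensional example, regard $K$ as a function of $(x_1,y_1)$ and $u,f$ as functions of $x_1$. Integrating out the other variables multiplies $\cL_Ku$ by a positive constant. Membership of $u$ in $H^{t,p}_{loc}$ is unchanged.

We take $K=1+G$, where $G$ is a kernel with $|G|\le\frac12$ and $G(x+2\pi,y+2\pi)=G(x,y)$. Let $\T=\R/2\pi\mathbb Z$, and let $f\in L^2(\T)$ be real with mean zero. The Lax-Milgram lemma gives a real solution $u\in H^{s,2}(\T)$ of $\cL_Ku=f$. Periodizing test functions shows that $u$ is a weak solution on $\R$.

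\emph{Assume that $u\in H^{t,p}_{loc}(\R)$ for some $p>1$.} We will reach a contradiction. By Minkowski's inequality and the Littlewood-Paley theorem on $\T$,
\begin{equation}\label{eq:l2}
\sum_j\big(2^{jt}\|u_j\|_{L^1(\T)}\big)^2<\infty .
\end{equation}
Since $|\hat u(2^k)|\le\|u_k\|_{L^1(\T)}$, the sequence $2^{kt}\hat u(2^k)$ is also square summable. The equation says that, for some $c_s>0$,
\begin{equation}\label{eq:four}
c_s2^{2sk}\hat u(2^k)+\widehat{\cL_Gu}(2^k)=\hat f(2^k).
\end{equation}
Put $G_h(x):=G(x+\frac h2,x-\frac h2)$ for $h>0$. For periodic $v$,
\begin{equation}\label{eq:coef}
\widehat{\cL_Gv}(2^k)=\frac1{\pi i}\int_0^\infty\!\!\int_0^{2\pi}G_h(x)\big(v(x+\tfrac h2)-v(x-\tfrac h2)\big)e^{-i2^kx}\,dx\,\frac{\sin(2^kh/2)}{h^{1+2s}}\,dh .
\end{equation}
If $v$ is a trigonometric polynomial, this becomes
\begin{equation}\label{eq:coef2}
\widehat{\cL_Gv}(2^k)=4\sum_\xi\hat v(\xi)\int_0^\infty\widehat{G_h}(2^k-\xi)\,\frac{\sin(\xi h/2)\sin(2^kh/2)}{h^{1+2s}}\,dh .
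\end{equation}

\subsection{Failure of \eqref{D1}, \eqref{D2} or \eqref{D3}}
Take $f=\cos x$. Testing the equation with $u$ shows that $\hat u(1)\ne0$. By \eqref{eq:coef}, Bernstein's inequality and \eqref{eq:Theta},
\[
|\widehat{\cL_Gu_j}(2^k)|\aleq2^{2sk}\Theta(j-k)\|u_j\|_{L^1(\T)} .
\]
Sum this over $j\ge k-3$, and use $t>\nu$, \eqref{eq:l2} and \eqref{eq:four}. We obtain
\begin{equation}\label{eq:low}
\sum_{k\ge4}\big|2^{k(t-2s)}\,\widehat{\cL_GS_{k-4}u}(2^k)\big|^2<\infty .
\end{equation}

We use kernels of the form
\[
G(x,y)=\sum_{m\ge4}c_m\cos\Big((N_m-1)\frac{x+y}2\Big)\sin\Big(\frac{N_m|x-y|}2\Big)\mathbf 1_{J_m}(|x-y|).
\]
Here $c_m\ge0$, the $N_m\ge16$ are increasing powers of $2$, and $J_m\subset[0,\pi]$ is an interval whose endpoints are zeros of $\sin(N_mh/2)$. The $m$-th summand has size at most $c_m$ and modulus $\aleq c_m\min\{1,N_mr\}$.

Let $2^k=N_m$. The frequencies of $S_{k-4}u$ satisfy $|\xi|\le N_m/8$. Among them, only $\xi=1$ makes $2^k-\xi$ a frequency of $G_h$. So \eqref{eq:coef2} and \eqref{eq:low} imply
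\begin{equation}\label{eq:nec}
\sum_m\big(N_m^{t-2s}c_mB_m\big)^2<\infty,\qquad B_m:=\int_{J_m}\sin^2(N_mh/2)\,h^{-2s}\,dh .
\end{equation}
We now choose the parameters. In each case $c>0$ is so small that $|G|\le\frac12$.

\smallskip
\underline{$s>\frac12$.} Take $N_m=2^m$, $J_m=[2\pi/N_m,4\pi/N_m]$ and $c_m=c\,\omega(1/N_m)$. By \eqref{eq:concave} each summand has modulus $\aleq\omega$. At every point at most one summand is nonzero, so $G$ has modulus $\aleq\omega$ too. Since $B_m\approx N_m^{2s-1}$, \eqref{eq:nec} implies \eqref{eq:d12}, a contradiction.

\smallskip
\underline{$s=\frac12$ and $t=1$.} Take $N_m=2^{2^m}$, $J_m=[2\pi/N_m,2\pi/N_{m-1}]$ and $c_m=c\,\omega(1/N_m)$. As before, $G$ has modulus $\aleq\omega$. Now $B_m\approx2^m$, so \eqref{eq:nec} implies \eqref{eq:d3}, a contradiction.

\smallskip
\underline{$s\le\frac12$ and $t>\mu$.} Let $\tilde\omega\le\omega$ be the piecewise linear interpolant of $\omega$ at the points $2^{-m}$, $m\ge4$, continued as a constant for $r\ge2^{-4}$. It is concave, so
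\[
\tilde\omega(r)=\sum_{m\ge4}d_m\min\{1,2^mr\},
\]
where $2^md_m\ge0$ is the drop in slope at $2^{-m}$. Take $N_m=2^m$, $J_m=[0,\pi]$ and $c_m=c\,d_m$. Then $G$ has modulus $\aleq\tilde\omega\le\omega$. Since $B_m\approx[m]$, \eqref{eq:nec} says that the sequence $2^{m\beta}[m]d_m$ is square summable. For $k\ge4$ we have $\omega_k=\tilde\omega(2^{-k})$, and hence
\[
2^{k\beta}[k]\,\omega_k\le\sum_m2^{m\beta}[m]d_m\cdot[k-m]\,2^{(k-m)\beta}\min\{1,2^{m-k}\}.
\]
As $0<\beta<1$, the right side is a convolution with a summable sequence. So \eqref{eq:d12} holds, a contradiction.

\subsection{Failure of \eqref{D4}}
Now $t=2s<1$. We build a kernel that passes the datum along a chain of frequency blocks and amplifies it at each step.

\smallskip
\underline{Step 1: Chains.} We claim that there is $A>0$ with the following property. For all $r,M\ge1$ there are integers $M\le m_0<m_1<\dots<m_l$ such that
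\begin{equation}\label{eq:chain}
A\gamma_{m_i}\ge1\quad(1\le i\le l),\qquad2^{-(m_l-m_0)/2}\prod_{i=1}^lA\gamma_{m_i}\ge r^3 .
\end{equation}
If $(\gamma_m)$ is unbounded, take $A=1$, $l=1$ and $m_0=m_1-1$, with $m_1$ and $\gamma_{m_1}$ large.

Otherwise $\gamma_m^2\le b$ for some $b$. Since \eqref{eq:d4} fails, there is $\eps>0$ such that
\[
D:=\sum_{m=m_0+1}^{m''}\gamma_m^2-\eps(m''-m_0)
\]
can be made arbitrarily large, with $m''>m_0\ge M$. Let $m_1<\dots<m_l$ be the indices in $(m_0,m'']$ with $\gamma_m^2\ge\eps/2$. Then $lb\ge D+\frac\eps2(m''-m_0)$. So $l$ is large and $m_l-m_0\le2bl/\eps$. Choose $A$ with $A(\eps/2)^{1/2}=2^{1+b/\eps}$. The product in \eqref{eq:chain} is then at least $2^l$, and the claim follows.

For each $r=1,2,\dots$ fix a chain satisfying \eqref{eq:chain}. We require that its first element $m_0(r)$ is at least $\max\{r,4\}$ and exceeds all elements of the earlier chains. A \emph{link} is a pair $(m_{i-1},m_i)$ of consecutive elements of one chain.

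\smallskip
\underline{Step 2: The kernel and the datum.} Let $E_m$ be the set of even integers in $(\frac342^m,2^m]$. It has $\ell_m:=2^{m-3}$ elements. Put $D_m:=2^{\frac342^m}$, and consider the Riesz product
\[
\Pi_m(x):=\operatorname{Im}\prod_{k\in E_m}\big(1+i\ell_m^{-1/2}\cos(2^kx)\big).
\]
It satisfies $|\Pi_m|\le\sqrt e$, and $\widehat{\Pi_m}(2^k)=\frac12\ell_m^{-1/2}$ for $k\in E_m$. Its frequencies are nonzero multiples of $4D_m$ of size at most $2^{2^m+1}$.

Fix a nonzero function $\vartheta\ge0$ in $C_c^\infty((1,2))$. Let $A'$ be a constant, to be chosen below. For a link $(m',m)$ set
\begin{multline*}
G^{m',m}(x,y):=A'\omega_{2^m}\operatorname{sgn}(x-y)\big(\Pi_m(x)-\Pi_m(y)\big)\\
\times\sum_{j\in E_{m'}}\vartheta(2^j|x-y|)\sin\big(2^{j-1}(x+y)\big).
\end{multline*}
This function is symmetric and has size $\aleq A'\omega_{2^m}$. By Bernstein's inequality its Lipschitz constant is $\aleq A'\omega_{2^m}2^{2^m}$. So it has modulus $\aleq A'\omega$, by \eqref{eq:concave}. It vanishes for $|x-y|\le2^{-2^{m-1}}$, and different links have disjoint supports.

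Let $G$ be the sum over all links. It has modulus $\aleq A'\omega$. The constant $A'$ will depend only on $A$, $s$ and $\vartheta$, so $|G|\le\frac12$ if the first chain starts late enough. As datum we take the continuous function
\[
f:=4c_s\sum_{r\ge1}r^{-2}\,\Pi_{m_0(r)} .
\]

\smallskip
\underline{Step 3: A recursion.} Put $y_k:=2^{2sk}\operatorname{Re}\hat u(2^k)$. This sequence is square summable by \eqref{eq:l2}. Let $m$ belong to a chain and let $k\in E_m$. For any link $(a',a)$,
\[
G^{a',a}_h(x)=A'\omega_{2^a}\sum_{j\in E_{a'}}\sum_\zeta\vartheta(2^jh)\,\widehat{\Pi_a}(\zeta)\sin(\zeta h/2)\big(e^{i(\zeta+2^j)x}-e^{i(\zeta-2^j)x}\big).
\]
So only the frequencies $\xi=2^k-\zeta\mp2^j$ of $u$ contribute to $\widehat{\cL_{G^{a',a}}u}(2^k)$.

Put $\bar m:=\max\{m,a\}$. Then $2^j\le D_{\bar m}/4$. Moreover $|2^k-\zeta|\ge2D_{\bar m}$ unless $a=m$ and $\zeta=2^k$. To see this, distinguish three cases.
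\begin{itemize}
\item If $a=m$, then $2^k-\zeta$ is a multiple of $4D_m$.
\item If $a>m$, then $|\zeta|\ge4D_a$ and $2^k\le D_a$.
\item If $a<m$, then $2^k\ge4D_m$ and $|\zeta|\le D_m$.
\end{itemize}
Thus either $|\xi|\ge D_{\bar m}$, or else $a=m$, $\zeta=2^k$ and $\xi=\mp2^j$.

Split $u=S_Nu+(u-S_Nu)$ with $2^{N+1}=D_{\bar m}$. By \eqref{eq:l2}, $\|u-S_Nu\|_{L^1(\T)}\le C_uD_{\bar m}^{-2s}$. By \eqref{eq:coef} and the support of the link, the contribution of $u-S_Nu$ is at most
\[
C_uD_{\bar m}^{-2s}\,2^{2s\cdot2^{\bar m-1}}=C_u2^{-s2^{\bar m-1}} .
\]
Each $a$ ends at most one link, so these contributions add up to at most $C_um2^{-s2^{m-1}}$.

The part $S_Nu$ contributes only if the link ends at $m$, say $(a',a)=(m',m)$. By \eqref{eq:coef2} its contribution is
\[
-4A'\omega_{2^m}\ell_m^{-1/2}\sum_{j\in E_{m'}}\operatorname{Re}\hat u(2^j)\int_0^\infty\vartheta(2^jh)\frac{\sin^2(2^kh/2)\sin(2^jh/2)}{h^{1+2s}}\,dh .
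\]
The integral is at least $c\,2^{2sj}$, with $c=c(s,\vartheta)>0$. Indeed, after the substitution $h\mapsto2^{-j}h$ it equals $2^{2sj}$ times a positive number that depends only on $k-j$ and has a positive limit as $k-j\to\infty$. Note also that $\omega_{2^m}\ell_m^{-1/2}=8^{-1/2}\gamma_m/\ell_m$.

Now choose $A'$ to be a sufficiently large multiple of $A$, and take real parts in \eqref{eq:four}. Along the $r$-th chain we obtain
\begin{align*}
y_k&=2r^{-2}\ell_{m_0}^{-1/2}+e_k&&\text{for }k\in E_{m_0},\\
y_k&=\frac{2A\gamma_{m_i}}{\ell_{m_i}}\sum_{j\in E_{m_{i-1}}}\kappa_{kj}\,y_j+e_k&&\text{for }k\in E_{m_i},\ i\ge1 .
\end{align*}
Here $\kappa_{kj}\ge1$, and $|e_k|\le C_um2^{-s2^{m-1}}$ for $k\in E_m$.

\smallskip
\underline{Step 4: Conclusion.} Define $z_0:=r^{-2}\ell_{m_0}^{-1/2}$ and $\ell_{m_i}z_i:=A\gamma_{m_i}\ell_{m_{i-1}}z_{i-1}$. Since $A\gamma_{m_i}\ge1$ and $m_i\ge r$, we have $z_i\ge m_i^{-2}2^{-m_i}$. So for large $r$ we have $|e_k|\le z_i$ for all $k\in E_{m_i}$ and all $i$. Induction on $i$ gives $y_k\ge z_i$ for $k\in E_{m_i}$. By \eqref{eq:chain},
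\[
\sum_{k\in E_{m_l}}y_k^2\ge\ell_{m_l}z_l^2=r^{-4}\,\frac{\ell_{m_0}}{\ell_{m_l}}\prod_{i=1}^l(A\gamma_{m_i})^2\ge r^2 .
\]
This holds for all large $r$, which contradicts the square summability of $(y_k)$.

In all cases $K$, $f$ and $u$ were chosen independently of $p$. This completes the proof of Theorem~\ref{th:main}(b). \qed

\section{Proof of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{co:holder}]
For $\nu<t<\mu$ apply Theorem~\ref{th:flat}. For $\mu\le t<\mu+\alpha$ the modulus $r^\alpha$ is $t$-admissible, so Theorem~\ref{th:main}(a) applies. For $t=\mu+\alpha$ it is not admissible. Theorem~\ref{th:main}(b) then gives a solution with smooth datum outside $H^{\mu+\alpha,p}_{loc}$, and this solution is a counterexample for every $t\ge\mu+\alpha$. The last assertion is the case $t=2s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:log}]
We have $\omega_k\approx k^{-\theta}$. If $s>\frac12$, then \eqref{eq:d12} with $\beta=0$ holds exactly when $\theta>\frac12$. If $s=\frac12$, then \eqref{eq:d3} holds exactly when $\theta>1$. If $s<\frac12$, then $\gamma_m\approx2^{m(\frac12-\theta)}$, so \eqref{eq:d4} holds exactly when $\theta>\frac12$. Now apply Theorem~\ref{th:main}.
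\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKL} A.~Kh. Balci, L.~Diening, M.~Kassmann, H.-S. Lee, \emph{Nonlocal Meyers' example}, arXiv:2505.07786.

\bibitem{Bon} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

\bibitem{BK} S.-S. Byun, K.~Kim, \emph{$L^q$ estimates for nonlocal $p$-Laplacian type equations with BMO kernel coefficients in divergence form}, arXiv:2303.08517.

\bibitem{Coz} M.~Cozzi, \emph{Interior regularity of solutions of non-local equations in Sobolev and Nikol'skii spaces}, Ann. Mat. Pura Appl. 196 (2017), 555--578.

\bibitem{DN} L.~Diening, S.~Nowak, \emph{Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}, arXiv:2303.02116.

\bibitem{DJK} H.~Dong, P.~Jung, D.~Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

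\bibitem{Fal} M.~M. Fall, \emph{Regularity results for nonlocal equations and applications}, arXiv:1806.09139.

\bibitem{FMSY} M.~M. Fall, T.~Mengesha, A.~Schikorra, S.~Yeepo, \emph{Calderon-Zygmund theory for non-convolution type nonlocal equations with continuous coefficient}, Partial Differ. Equ. Appl. 3 (2022); arXiv:2109.04879.

\bibitem{FR} X.~Fern\'andez-Real, X.~Ros-Oton, \emph{Schauder and Cordes-Nirenberg estimates for nonlocal elliptic equations with singular kernels}, Proc. Lond. Math. Soc. (2024).

\bibitem{Gra} L.~Grafakos, \emph{Classical Fourier Analysis} and \emph{Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Haj} P.~Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{KMS} T.~Kuusi, G.~Mingione, Y.~Sire, \emph{Nonlocal self-improving properties}, Anal. PDE 8 (2015), 57--114.

\bibitem{KNS} T.~Kuusi, S.~Nowak, Y.~Sire, \emph{Gradient regularity and first-order potential estimates for a class of nonlocal equations}, arXiv:2212.01950.

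\bibitem{LWZ} Z.~Li, L.~Wang, C.~Zhou, \emph{$H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form}, arXiv:2611.07606.

\bibitem{MSY} T.~Mengesha, A.~Schikorra, S.~Yeepo, \emph{Calderon-Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. 383 (2021); arXiv:2001.11944.

\bibitem{N1} S.~Nowak, \emph{Regularity theory for nonlocal equations with VMO coefficients}, arXiv:2101.11690.

\bibitem{N2} S.~Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, arXiv:2108.02856.

\bibitem{RS} T.~Runst, W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{Ryu} J.~Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, 3rd ed., Cambridge University Press, 2002.

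\end{thebibliography}

\end{document}
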